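\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Similarity to constrained shifts]
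{Similarity to constrained shifts and projective modules on homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Quillen--Suslin theorem for the multiplier
algebra of the Drury--Arveson space $H_n^2$ and for its quotients by
homogeneous ideals: every finitely generated projective module is free.
As a consequence, a pure constrained row contraction of finite rank on a
homogeneous commutative variety is similar to a constrained shift if and
only if its constrained characteristic function has a multi-analytic
generalized inverse. We also show that, for every $n\geq2$, the module
$H^2_n\otimes\ell^2$ has a complemented submodule which is not free.
Together, these results solve a problem of Douglas, Foia\c s, and Sarkar.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Po-I} and \cite{Po-II}, Popescu associated a {\it constrained
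characteristic function} $\Theta_{J,T}$ with a row contraction
$T:=[T_1,\ldots,T_n]$ annihilated by a WOT-closed two-sided ideal $J$ of
the noncommutative analytic Toeplitz algebra $F_n^\infty$. He proved that
it determines a completely non-coisometric $T$ up to unitary equivalence,
and that, when $J$ vanishes at the origin, such a $T$ is a multiple of the
{\it constrained shift} $[B_1,\ldots,B_n]$ precisely when
$\Theta_{J,T}=0$.

Much of the strength of the classical characteristic function comes from
the fact that it also detects similarity. By a theorem of Sz.-Nagy and
Foia\c s \cite{SzF}, a pure contraction is similar to a unilateral shift
if and only if its characteristic function has a bounded analytic left
inverse. Douglas, Foia\c s, and Sarkar \cite{DFS} studied this question for
commuting row contractions, where the shift acts on the Drury--Arveson
space $H_n^2$ \cite{Arv}. They showed that similarity to a shift forces the
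equation $\Theta X\Theta=\Theta$ to have a multiplier solution $X$, and
they reduced the converse to the following problem (see
\cite[Section 3]{DFS} and \cite[Section 6]{Do}).

{\it Is every complemented submodule of $H_n^2\otimes\cK$ isomorphic to
$H_n^2\otimes\cK'$ for some Hilbert space $\cK'$? In particular, is this
so when $\cK=\CC^N$?}

For $n=1$, and on the full Fock space, the answer is affirmative because
of the Beurling type theorems (see \cite{Po-charact}, \cite{DFS}). For
$n\geq2$ commuting variables there are no nonconstant isometric
multipliers, and that argument is not available. The answer is known to
be affirmative when the projection onto the submodule is a finite matrix
of functions holomorphic across the closed ball. More generally,
commutative Banach algebras with contractible maximal ideal space are
projective free (see \cite{BS}). Such arguments do not reach the full
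multiplier algebra, on which the dilations $F(z)\mapsto F(rz)$ are not
norm continuous at $r=1$. The corona theorem of Costea, Sawyer, and Wick
\cite{CSW} produces complemented submodules, but does not decide whether
they are free.

In this paper we solve the problem. We call $J$ a {\it commutative
homogeneous ideal} if it is generated by the commutators of the left
creation operators and a (possibly empty) family of homogeneous
polynomials of positive degree. No smoothness or reducedness is assumed.
The ideal generated by the commutators alone is denoted by $J_c$. Let
$\cN_J$ be the space of the constrained shift, and let
$\cW(B_1,\ldots,B_n)$ be the unital $w^*$-closed algebra generated by this
shift. For $J=J_c$, these are $H_n^2$ and its multiplier algebra.

Sections 1 and 2 contain the analysis. Their goal is Theorem
\ref{approx}, on uniform approximation by holomorphic functions with
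values in $L^1$.

In Section 3, we prove the main result, Theorem \ref{main}: {\it if $J$ is
a commutative homogeneous ideal, then every idempotent $N\times N$ matrix
over $\cW(B_1,\ldots,B_n)$ is similar, over this algebra, to a constant
one.} The idea is the following. Kato's differential equation \cite{Ka}
transports the range of an idempotent holomorphically along the radii, but
gives no bound. Transport by the Chern connection is bounded, but not
holomorphic. We approximate the generator of the second transport by a
holomorphic one, with an error which is integrable along each radius,
uniformly over all radii.

In Section 4, we obtain the similarity theorem. A $J$-constrained row
contraction of finite rank is similar to the direct sum of a constrained
shift and a row coisometry if and only if $\Theta_{J,T}$ has a
multi-analytic generalized inverse. This condition can be tested on the
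minors of $\Theta_{J,T}$.

In Section 5, we show that the finiteness hypotheses are necessary. For
every $n\geq2$ there is a complemented submodule of $H_n^2\otimes\ell^2$,
with one-dimensional fibers, which is not free, and the similarity theorem
fails for row contractions of infinite rank.

Several ingredients come from earlier work. We use the factorization
theorem of Jury and Martin \cite{JM} and the commutant lifting theorem
(\cite{BTV}, \cite{Po-I}). The description of multipliers by Carleson
measures is due to Ortega and F\`abrega \cite{OF}, and the use of the real
part of the kernel in studying these measures goes back to Arcozzi,
Rochberg, and Sawyer \cite{ARS}. Theorem \ref{approx} is in the spirit of
Jones' absolutely convergent solution of the $\bar\partial$-equation in a
half-plane \cite{Jo}, although its proof is different. All Hilbert spaces
are assumed to be separable, and $n$ is finite.

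\bigskip

\section{Carleson measures and energy}

This section fixes the notation on the Siegel domain and establishes a
bilinear estimate, Theorem \ref{bilinear}, on which Section 2 depends.

Let $d\geq2$. For $z=(x,s)$ and $\zeta=(x',s')$ in $\CC^{d-1}\times\CC$, set
$$
\rho(z):=\re s-|x|^2,\qquad q(z,\zeta):=s+\overline{s'}-2\langle x,x'\rangle,
\qquad \cU:=\{z:\rho(z)>0\}.
$$
Thus $\re q=\rho(z)+\rho(\zeta)+|x-x'|^2$. We write
$\partial:=\partial/\partial s$, $z+u:=(x,s+u)$, and
$$
\sigma_tz:=z+(e^t-1)\rho(z),\qquad t\geq0 .
$$
Let $d\lambda:=\rho^{-d-1}dv$ be the invariant measure, and put
$\|g\|_2^2:=\int|g|^2\rho\,d\lambda$. The hyperbolic distance $\beta$ is
given by $\cosh^2(\beta/2)=|q(z,\zeta)|^2/(4\rho(z)\rho(\zeta))$. It comes
from the metric
$$
\rho^{-2}(d\rho^2+\vartheta^2)+4\rho^{-1}|dx|^2,\qquad
\vartheta:=\im(ds-2\langle dx,x\rangle).
$$
We use the following standard facts without further comment.
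\begin{itemize}
\item Translation by $u\geq0$ multiplies the length of a tangent vector by
at most $(\rho/(\rho+u))^{1/2}$. The maps $\sigma_t$ form a semigroup of
contractions, and $t\mapsto\sigma_tz$ is a geodesic of unit speed.
\item If $V=\rho$, or if $V$ is positive and pluriharmonic, then
$V(\zeta)\leq e^{\beta(z,\zeta)}V(z)$.
\item The $\lambda$-measure of a hyperbolic ball $B(z,R)$ is $O(e^{dR})$.
\item The Heisenberg translations and the dilations generate a transitive
group preserving $\beta$, $\lambda$, and $\rho^j\partial^j$. Hence the
Cauchy estimates and the submean value inequality hold on $B(z,1)$
uniformly in $z$.
\end{itemize}

For $\gamma>0$, let $H_\gamma$ be the Hilbert space with reproducing
kernel $q^{-\gamma}$, and let $H:=H_1$. Under the Cayley transform
$x=\xi'/(1-\xi_d)$, $s=(1+\xi_d)/(1-\xi_d)$, where
$(\xi',\xi_d)\in\BB_d$, the kernel $1/q$ becomes a rescaling of the
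Drury--Arveson kernel. Thus $H$ and $H_d^2$ have the same multipliers. For
$\gamma>d$, the space $H_\gamma$ is the Bergman space of a constant
multiple of $\rho^\gamma d\lambda$. Differentiating the kernel shows that
$\partial:H_\gamma\to H_{\gamma+2}$ is a multiple of a unitary operator.
Consequently, for each $k\geq d$,
\begin{equation}\label{norm}
\|h\|_H=c_k\|\rho^k\partial^kh\|_2,
\end{equation}
and a holomorphic function $h$ with $\lim_{u\to\infty}h(z+u)=0$ for all
$z$ belongs to $H$ whenever the right-hand side is finite.

In Sections 1--3, the constants implicit in $\lesssim$ depend only on $d$,
on the size $N$ of the matrices, on the orders of the derivatives, and on
upper bounds for the norms of the given multipliers and Carleson
functions.

A positive measure $\mu$ on $\cU$ is a {\it Carleson measure} if
$\|h\|_{L^2(\mu)}\leq C\|h\|$ for $h\in H$. The least $C$ is its Carleson
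norm. A function $a\geq0$ is a {\it Carleson function} if
$a^2\rho\,d\lambda$ is a Carleson measure.

\begin{proposition}\label{derivative}
Let $j\geq0$ and let $\Xi$ be a multiplier from $H$ to
$H_{1+2j}\otimes\ell^2$. Then $\partial\Xi$ is a multiplier from $H$ to
$H_{3+2j}\otimes\ell^2$. The function $\rho^j\|\Xi(\cdot)\|$ is bounded,
and it is a Carleson function if $j\geq d$. All bounds are controlled by
the multiplier norm of $\Xi$.
\end{proposition}
\begin{proof}
By the Schur product theorem, $\Xi$ also multiplies $H_3$ into
$H_{3+2j}\otimes\ell^2$. Now use
$(\partial\Xi)h=\partial(\Xi h)-\Xi\,\partial h$. The pointwise bound
follows by applying the adjoint of the multiplication operator to kernel
functions. The last assertion holds because $H_{1+2j}$ is a Bergman space
when $j\geq d$.
\end{proof}

For a finite positive measure $\nu$ with compact support in $\cU$, define
$$
f_\nu:=\int\frac{d\nu(\zeta)}{q(\cdot,\zeta)},\qquad
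\cE(\nu):=\|f_\nu\|_H^2=\iint\re\frac1q\,d\nu\,d\nu .
$$
For a Borel function $g\geq0$, let $[g]$ be the supremum of $\int g\,d\nu$
over all such $\nu$ with $\cE(\nu)\leq1$.

Put $M:=d+1$. We say that $g\geq0$ is {\it regular} if
$g(\zeta)\leq e^{M\beta(z,\zeta)}g(z)$ for all $z,\zeta$. The function
$$
\widehat g(z):=\Big(\int e^{-2M\beta(z,\zeta)}g(\zeta)^2\,d\lambda(\zeta)\Big)^{1/2}
$$
is always regular. If $F$ is holomorphic with values in a Banach space and
$a$ is regular, then the Cauchy estimates give
\begin{equation}\label{cauchy}
a\,\rho^j\|\partial^jF\|\lesssim\big(a\,\rho^k\|\partial^kF\|\big)^{\wedge},
\qquad j\geq k\geq0 .
\end{equation}

\begin{proposition}\label{carleson}
\begin{enumerate}
\item[(i)] If $\mu$ has Carleson norm $C$, then $\|g\|_{L^2(\mu)}\leq C[g]$.
\item[(ii)] We have $\|\widehat g\|_2\lesssim\|g\|_2$. If $a$ is a Carleson
function, then so is $\widehat a$. A regular Carleson function is bounded.
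\item[(iii)] Let $F$ be bounded and holomorphic. If
$\rho^k|\partial^kF|\leq a$ for some $k\geq d$ and some regular Carleson
function $a$, then $F$ is a multiplier of $H$.
\end{enumerate}
The resulting bounds in {\rm (ii)} and {\rm (iii)} depend only on the
given ones.
\end{proposition}
\begin{proof}
If $\theta\geq0$ is bounded and compactly supported, then
$|\langle h,f_{\theta\mu}\rangle|=|\int h\theta\,d\mu|\leq
C\|h\|\|\theta\|_{L^2(\mu)}$. Hence
$\cE(\theta\mu)^{1/2}\leq C\|\theta\|_{L^2(\mu)}$, and (i) follows by
duality.

The first assertion of (ii) follows from Fubini's theorem. Since
$\re(1/q)>0$, the energy is monotone in $\nu$. Splitting a unimodular
function into four nonnegative parts, we get
$\int|h|\,d\nu\leq4\|h\|\cE(\nu)^{1/2}$. Let
$h_R(z):=\max_{\beta(z,\zeta)\leq R}|h(\zeta)|$. Moving each atom of a
finitely supported $\nu$ by a distance at most $R$ multiplies $\cE(\nu)$ by
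at most $e^{2R}$, by Harnack's inequality. Since $h_R$ is continuous,
approximation by such measures gives $[h_R]\leq4e^R\|h\|$. By (i),
$$
\|\widehat a\,h\|_2^2\lesssim\sum_{R=1}^\infty e^{(1+d-2M)R}\|ah_R\|_2^2
\lesssim\sum_{R=1}^\infty e^{(1-d)R}\|h\|^2\lesssim\|h\|^2.
$$
If $a$ is regular, then $a(z)^2|h(z)|^2\rho(z)\lesssim\|ah\|_2^2$, and the
choice $h=1/q(\cdot,z)$ shows that $a$ is bounded.

In (iii), we have $\rho^j|\partial^jF|\lesssim1$ for all $j$, and
$\rho^j|\partial^jF|\lesssim a$ for $j\geq k$. The Leibniz rule and
\eqref{cauchy} give
$\rho^{2k}|\partial^{2k}(Fh)|\lesssim(\rho^d|\partial^dh|+a|h|)^\wedge$.
It remains to apply (ii) and \eqref{norm}.
\end{proof}

Given a regular Carleson function $a$, define
\begin{equation}\label{Omega}
\begin{split}
\tau(z)&:=\int_0^\infty e^{-t/2}a(\sigma_tz)\,dt,\\
\Omega(z,t_0)&:=\int_0^{t_0}e^{t-t_0}\tau(\sigma_tz)\,dt
+\int_{t_0}^\infty e^{(t_0-t)/2}\tau(\sigma_tz)\,dt .
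\end{split}
\end{equation}
Both functions are bounded, and $\tau$ is regular. Although $\tau$ need
not be a Carleson function, the following estimate holds.

\begin{theorem}\label{bilinear}
Let $a$ be a regular Carleson function, let $c$ be regular, and set
$$
\cB(z):=\int_0^\infty\Omega(z,t_0)\,c(\sigma_{t_0}z)\,dt_0 .
$$
Then $[\cB]\lesssim\|c\|_2$.
\end{theorem}
\begin{proof}
Fix $\nu\neq0$ with $\cE(\nu)\leq1$, and put $f:=f_\nu$ and $V:=\re f>0$.
Define a measure $\widetilde\nu$ by
$\int g\,d\widetilde\nu=\int\!\int_0^\infty g(\sigma_tz)\,dt\,d\nu(z)$. Then
\begin{equation}\label{flow}
\int g\circ\sigma_t\,d\widetilde\nu\leq\int g\,d\widetilde\nu,\qquad g\geq0 .
\end{equation}
Let $\|\cdot\|_\pm$ be the norm of $L^2(V^{\pm1}\widetilde\nu)$. Since
$V\circ\sigma_t\leq e^tV$, relation \eqref{flow} implies
\begin{equation}\label{minus}
\|g\circ\sigma_t\|_-\leq e^{t/2}\|g\|_- .
\end{equation}

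The ray $t\mapsto\sigma_tz$ spends time at most $2$ in $B(\zeta,1)$. If it
meets this ball at $z+u$, then
$|q(z,\zeta)|\leq|q(z+u,\zeta)|\lesssim\rho(\zeta)$, and so
$\rho(\zeta)\re(1/q(z,\zeta))\gtrsim1$. Therefore
$\widetilde\nu(B(\zeta,1))\lesssim\rho(\zeta)V(\zeta)$. Averaging over unit
balls, we deduce that
\begin{equation}\label{embed}
\|g\|_-\lesssim\|g\|_2\quad\text{whenever } g(z)\lesssim g(\zeta)
\text{ for }\beta(z,\zeta)\leq1 .
\end{equation}
In particular, $\|c\|_-\lesssim\|c\|_2$ and
$\|a\|_+=\|aV\|_-\lesssim\|af\|_2\lesssim1$. Taylor's formula at infinity
reads
$$
\partial f(z)=\frac{\pm1}{(d-2)!}\int_0^\infty u^{d-2}\partial^df(z+u)\,du .
$$
It gives $\rho|\partial f|\lesssim\int_0^\infty e^{-t}
(\rho^d|\partial^df|)^\wedge\circ\sigma_t\,dt$. By \eqref{minus} and
\eqref{embed}, we have $\|\rho\,\partial f\|_-\lesssim1$.

Let $\chi(t):=\|a\circ\sigma_t\|_+$. This function is locally bounded,
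since $V\leq e^tV\circ\sigma_t$. Substituting
$V=V\circ\sigma_t-\int_0^t(\rho\re\partial f)\circ\sigma_v\,dv$ and using
\eqref{flow}, we obtain
\begin{equation*}
\begin{split}
\chi(t)^2&\leq\chi(0)^2+\int_0^t\!\!\int(a\circ\sigma_{t-v})^2
\rho|\partial f|\,d\widetilde\nu\,dv\\
&\leq\chi(0)^2+\|a\|_\infty\|\rho\,\partial f\|_-\int_0^t\chi(v)\,dv .
\end{split}
\end{equation*}
Taking the supremum over $[0,t]$, we find $\chi(t)\lesssim1+t$. Hence
$\|\tau\circ\sigma_t\|_+\lesssim1+t$ as well. Finally,
\begin{equation*}
\begin{split}
\int\cB\,d\nu&=\int_0^\infty\!\!\int\Big(e^{-t}\,\tau\cdot(c\circ\sigma_t)
+e^{-t/2}(\tau\circ\sigma_t)\cdot c\Big)\,d\widetilde\nu\,dt\\
&\lesssim\|c\|_2\int_0^\infty\big(e^{-t}e^{t/2}+e^{-t/2}(1+t)\big)\,dt
\lesssim\|c\|_2,
\end{split}
\end{equation*}
as required.
\end{proof}

\bigskip

\section{Holomorphic approximation along rays}

Throughout this section, $F$ is an $N\times N$ matrix multiplier of $H$,
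and $\Phi$ is a function on $\cU$ whose values are linear functionals on
$M_N(\CC)$, with
\begin{equation}\label{Phi}
\|\Phi(z)\|\lesssim1,\qquad\|\Phi(z)-\Phi(\zeta)\|\lesssim\|F(z)-F(\zeta)\| .
\end{equation}
Our aim is to approximate the translates of the scalar function
$\psi:=\Phi\,\partial F$ by holomorphic functions. By Propositions
\ref{derivative} and \ref{carleson}, $a:=(\rho^d\|\partial^dF\|)^\wedge$ is
a regular Carleson function. Let $\tau$ and $\Omega$ be given by
\eqref{Omega}. For $z,\zeta\in\cU$ we abbreviate
$$
\rho:=\rho(z),\qquad r:=\rho(\zeta),\qquad Q:=|q(z,\zeta)|/r,\qquad
t_0:=\log(1+r/\rho).
$$
Notice that $Q\geq1+\rho/r$ and $\sigma_{t_0}z=z+r$.

\begin{proposition}\label{osc}
For all $z,\zeta\in\cU$,
$$
\int_0^\infty\|F(z+u)-F(\zeta+u)\|\,\frac{du}{r+u}\lesssim Q^{2M+4}\,\Omega(z,t_0).
$$
\end{proposition}
\begin{proof}
Let $v$ be a unit tangent vector at $z$. The $j$-th derivative of
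$u\mapsto dF_{z+u}(v)$ is $O\big(\rho^{1/2}(\rho+u)^{-j-1/2}\big)$, and for
$j=d$ this bound may be multiplied by $a(z+u)$. Taylor's formula at
infinity yields
\begin{equation}\label{grad}
\|dF_z(v)\|\lesssim\tau(z).
\end{equation}

We compare both $F(z+u)$ and $F(\zeta+u)$ with $F(z+r+u)$. By \eqref{grad}
and Fubini's theorem,
$$
\int_0^\infty\|F(z+u)-F(z+r+u)\|\frac{du}{r+u}\lesssim
\int_0^\infty\min\Big(\frac yr,\frac ry\Big)\tau(z+y)\frac{dy}{\rho+y}.
$$
If $z+y=\sigma_tz$, then $\min(y/r,r/y)\leq e^{-|t-t_0|}$ and
$dy/(\rho+y)=dt$. So the last integral is at most $\Omega(z,t_0)$.

Next, $\cosh(\beta(z+r,\zeta)/2)\leq Q$. Hence the geodesic from $\zeta$ to
$z+r$ has length at most $\log(4Q^2)\lesssim Q$, and the function
$\rho(\cdot)$ is at most $4Q^2r$ on it. Its translate by $u$ has length
$\lesssim Q^2(r/(r+u))^{1/2}$, and $\tau\lesssim Q^{2M}\tau(z+r+u)$ on this
translate. Using \eqref{grad} and $r\leq\rho+r\leq Qr$, we get
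$$
\frac{\|F(z+r+u)-F(\zeta+u)\|}{r+u}\lesssim
Q^{2M+4}\,\frac{(\rho+r)^{1/2}}{(\rho+r+u)^{3/2}}\,\tau(z+r+u).
$$
The integral in $u$ of the right-hand side is $Q^{2M+4}$ times the second
term of $\Omega(z,t_0)$.
\end{proof}

From now on, $k:=4M+d+4$ and $m:=k+d$.

\begin{proposition}\label{hankel}
Let $h\in H$ and $G_u(z):=h(z)\,\partial F(z+u)$ for $u>0$. There are
holomorphic functions $g_u$, depending continuously on $u$, such that
$$
W_j(z):=\rho(z)^j\int_0^\infty\big|\partial^jg_u(z)-\Phi(z+u)\,\partial^jG_u(z)\big|\,du
$$
satisfies $[W_j]\lesssim\|h\|$ for all $j\geq0$, and
$\|W_j\|_2\lesssim\|h\|$ for $j\geq k$.
\end{proposition}
\begin{proof}
The function $c:=(\rho^d|\partial^dh|+a|h|)^\wedge$ is regular and
$\|c\|_2\lesssim\|h\|$. We claim that
\begin{equation}\label{Gu}
r^k\|\partial^kG_u(\zeta)\|\lesssim c(\zeta)/(r+u).
\end{equation}
Consider the Leibniz term with $i$ derivatives on $\partial F$ and $k-i$
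on $h$. If $k-i\geq d$, use
$r^i\|\partial^{i+1}F(\zeta+u)\|\lesssim1/(r+u)$ and \eqref{cauchy}.
Otherwise $i\geq M$, so that
$$
r^i\|\partial^{i+1}F(\zeta+u)\|\lesssim\Big(\frac r{r+u}\Big)^i
\frac{a(\zeta+u)}{r+u}\leq\frac{a(\zeta)}{r+u},
$$
and \eqref{cauchy} applies again. This proves \eqref{Gu}.

In particular, the entries of $G_u$ belong to $H$. Polarizing \eqref{norm},
we obtain the reproducing formula
$$
G_u(z)=c_k'\int r^k\partial^kG_u(\zeta)\Big(\frac r{q(z,\zeta)}\Big)^{k+1}d\lambda(\zeta).
$$
Define
$$
g_u(z):=c_k'\int\Phi(\zeta+u)\,r^k\partial^kG_u(\zeta)
\Big(\frac r{q(z,\zeta)}\Big)^{k+1}d\lambda(\zeta).
$$
By \eqref{Gu} and the Cauchy--Schwarz inequality, the integral converges
absolutely, is holomorphic in $z$, and is continuous in $u$.
Differentiating both formulas and using \eqref{Phi}, \eqref{Gu}, and
Proposition \ref{osc}, we deduce that
\begin{equation}\label{Wj}
W_j(z)\lesssim\int\Big(\frac\rho{|q(z,\zeta)|}\Big)^jQ^{-2M-d-1}\,
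\Omega(z,t_0)\,c(\zeta)\,d\lambda(\zeta).
\end{equation}

We have $\rho\leq|q|$ and $c(\zeta)\lesssim Q^{2M}c(z+r)$. For fixed $r$,
the integral of $|q(z,\zeta)|^{-d-1}$ with respect to $(x',\im s')$ is a
constant multiple of $1/(\rho+r)$. Since $dt_0=dr/(\rho+r)$, relation
\eqref{Wj} gives $W_j\lesssim\cB$, and Theorem \ref{bilinear} proves the
first assertion.

If $j\geq k$, the product of the first two factors in \eqref{Wj} is at most
$$
(\rho r/|q|^2)^{2M+d+1}\lesssim e^{-(2M+d+1)\beta(z,\zeta)} .
$$
Since $\Omega$ is bounded and $c$ is regular, $W_j\lesssim c$. This proves
the second assertion.
\end{proof}

We need the following theorem of Jury and Martin \cite[Theorem 1.1]{JM}.
{\it If $X\in H_d^2\otimes\ell^2$, there is a cyclic, hence zero-free,
function $h\in H^2_d$ with $\|h\|\leq\|X\|$ such that $X/h$ is a
contractive column multiplier.} The statement is unaffected by rescaling
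the kernel, so it holds for $H$.

\begin{theorem}\label{approx}
Let $0<\varepsilon<L<\infty$, and let $\|\cdot\|_1$ be the norm of
$L^1[\varepsilon,L]$. There is a function $b(z,u)$ on
$\cU\times[\varepsilon,L]$, holomorphic in $z$ and constant in $u$ on each
interval of a finite partition, such that:
\begin{enumerate}
\item[(i)] $\|b(z,\cdot)-\psi(z+\cdot)\|_1\lesssim1$ for all $z\in\cU$;
\item[(ii)] $\rho^m\|\partial^mb\|_1$ is a Carleson function of norm $\lesssim1$;
\item[(iii)] $\rho^j\|\partial^jb\|_1\lesssim1$ for every $j\geq1$.
\end{enumerate}
The constants are independent of $\varepsilon$ and $L$.
\end{theorem}
\begin{proof}
By \eqref{Phi} and the Cauchy estimates,
\begin{equation}\label{psi}
|\psi|\lesssim1/\rho,\qquad|\psi(z)-\psi(\zeta)|\lesssim\beta(z,\zeta)/\rho(z)
\quad\text{if }\beta(z,\zeta)\leq1 .
\end{equation}
Thus the functions $u\mapsto\psi(z+u)$, $z\in\cU$, are equicontinuous on
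$[\varepsilon,L]$. Choose a finite partition into intervals $I_i$ on which
they oscillate by at most $1/L$, and set
$\psi_i(z):=\int_{I_i}\psi(z+u)\,du$. We look for $b(z,u)=b_i(z)/|I_i|$,
$u\in I_i$. For (i), it suffices to have $\sum_i|b_i-\psi_i|\lesssim1$.

{\it Step 1.} Let $\nu$ be a compactly supported probability measure on
$\cU$, and let $X$ be a unit vector in $H\otimes\ell^2$. We show that there
are holomorphic functions $b_i$ with
\begin{equation}\label{mean}
\int\sum_i|b_i-\psi_i|\,d\nu+
\Big\|\,\|X(\cdot)\|\,\rho^m\sum_i|\partial^mb_i|\,\Big\|_2^2\leq C_0,
\end{equation}
where $C_0$ is independent of $\nu$, $X$, and the intervals.

For $0\leq l\leq m$, write $q(z,\zeta)^{-2l}=\Gamma_l(z)\Gamma_l(\zeta)^*$.
The row $\Gamma_l$ is a coisometric multiplier from $H\otimes\ell^2$ onto
$H_{1+2l}$. Hence $\partial^lX=(\Gamma_l\otimes I)X_l$ for some
$X_l\in H\otimes\ell^2\otimes\ell^2$ with $\|X_l\|\lesssim1$. The normalized
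kernel functions $\kappa_z$ of $H$ define a unit vector
$X_\nu:=(\kappa_z)_z$ of $L^2(\nu;H)=H\otimes L^2(\nu)$. Let $h$ be the
function given by the Jury--Martin theorem for
$X_0\oplus\cdots\oplus X_m\oplus X_\nu$. Then $\|h\|\lesssim1$, and $h$ has
the following two properties.

First, $|h|^{-2}\nu$ has Carleson norm at most $1$. Indeed, for $g\in H$,
$$
\int|g(z)/h(z)|^2d\nu(z)\leq\int\|\kappa_zg/h\|_H^2\,d\nu(z)=\|gX_\nu/h\|^2\leq\|g\|^2 .
$$
Second, $h^{-1}\partial^lX$ is a multiplier from $H$ to
$H_{1+2l}\otimes\ell^2$ of norm $\lesssim1$. By Proposition
\ref{derivative}, for $j\leq m$ the function
$$
\Xi_j:=X\,\partial^j(1/h)=\sum_{l=0}^j(-1)^l\binom jl\partial^{j-l}(h^{-1}\partial^lX)
$$
is a multiplier from $H$ to $H_{1+2j}\otimes\ell^2$ of norm $\lesssim1$.

Apply Proposition \ref{hankel} to $h$, and put
$b_i:=h^{-1}\int_{I_i}g_u\,du$. Then $\sum_i|b_i-\psi_i|\leq W_0/|h|$, and
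Proposition \ref{carleson}(i) gives
$\int W_0|h|^{-1}d\nu\leq[W_0]\lesssim1$. Next, expand $\partial^m(g_u/h)$
and $\partial^m(G_u/h)=\partial^{m+1}F(\cdot+u)$ by the Leibniz rule.
Comparing the two expansions, we obtain the pointwise inequality
$$
\|X\|\rho^m\sum_i|\partial^mb_i|\lesssim\sum_{j=0}^m\rho^j\|\Xi_j\|\,W_{m-j}
+\|X\|\rho^m\int_0^\infty\|\partial^{m+1}F(\cdot+u)\|\,du .
$$
Since $m>M$ and $a$ is regular, the last term is $\lesssim a\|X\|$. If
$j<d$, then $\rho^j\|\Xi_j\|\lesssim1$ and $\|W_{m-j}\|_2\lesssim1$. If
$j\geq d$, then $\rho^j\|\Xi_j\|$ is a Carleson function and
$[W_{m-j}]\lesssim1$. Thus every term has $\|\cdot\|_2$-norm $\lesssim1$,
which proves \eqref{mean}.

{\it Step 2.} Let $\nu_1,\nu_2,\ldots$ be the normalized volume measures on
a countable base of relatively compact Euclidean balls in $\cU$, and let
$f_1,f_2,\ldots$ be dense in the unit sphere of $H$. Consider the
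functionals
$$
\int\sum_i|b_i-\psi_i|\,d\nu_l\qquad\text{and}\qquad
\Big\|f_l\,\rho^m\sum_i|\partial^mb_i|\Big\|_2^2
$$
of the holomorphic tuple $(b_i)$. They are convex, with values in
$[0,\infty]$. Enumerate them as $\cL_1,\cL_2,\ldots$, and fix $p$. By Step
1, applied to a mixture of the $\nu_l$ and a weighted column of the $f_l$,
each convex combination of $\cL_1,\ldots,\cL_p$ with positive weights takes
a value at most $C_0$.

It follows that some tuple satisfies $\max_{l\leq p}\cL_l<3C_0$. If not,
the nonempty convex set of vectors in $\RR^p$ which dominate a value of
$(\cL_1,\ldots,\cL_p)$ is disjoint from $(-\infty,3C_0)^p$. Separation
gives a probability vector $(t_l)$ such that $\sum t_l\cL_l\geq3C_0$
wherever $\cL_1,\ldots,\cL_p$ are finite. The weights $(t_l+1/p)/2$ then
lead to a contradiction.

As $p\to\infty$, the tuples so obtained form a normal family, by the
submean value inequality. By Fatou's lemma, a limit point satisfies
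$\cL_l\leq3C_0$ for all $l$. This gives (i) and (ii).

Finally, let $\beta(z,\zeta)\leq1$. By (i) and \eqref{psi},
$$
\|b(z,\cdot)-b(\zeta,\cdot)\|_1\lesssim1+\int_0^\infty
\Big(\frac\rho{\rho+u}\Big)^{1/2}\frac{du}{\rho+u}\lesssim1 ,
$$
and (iii) follows from the Cauchy estimates.
\end{proof}

\bigskip

\section{Idempotent multi-analytic operators}

We now prove the main result. Let $J$ be a commutative homogeneous ideal,
and let $\cI_0\subset\CC[x_1,\ldots,x_n]$ be the corresponding homogeneous
ideal. Then $\cN_J=H_n^2\ominus\overline{\cI_0}$, and $B_i$ is the
compression of multiplication by $x_i$. An operator from $\cN_J\otimes\cK$
to $\cN_J\otimes\cK'$ is {\it multi-analytic} if it intertwines the
operators $B_i\otimes I$. By commutant lifting (\cite{BTV}, \cite{Po-I}),
every such operator is the compression of a multiplier of $H_n^2$ of the
same norm.

Let $\cI$ be the set of holomorphic functions on $\BB_n$ all of whose
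homogeneous components lie in $\cI_0$. It is an ideal, invariant under the
dilations $x\mapsto tx$, $0\leq t\leq1$, and closed under locally uniform
limits. Compression is multiplicative on multipliers, and a multiplier
compresses to zero if and only if its entries are in $\cI$. In particular,
the value at $0$ of a multi-analytic operator is well defined.

\begin{theorem}\label{main}
Let $J$ be a commutative homogeneous ideal of $F_n^\infty$, and let $E$ be
an idempotent multi-analytic operator on $\cN_J\otimes\CC^N$. Then there is
an invertible multi-analytic operator $G$ such that
$$
G^{-1}EG=I_{\cN_J}\otimes E(0).
$$
Moreover, $\|G\|$ and $\|G^{-1}\|$ are bounded in terms of $n$, $N$, and
$\|E\|$ only.
\end{theorem}
\begin{proof}
Lift $E$ to a matrix multiplier $F_0$ of $H_n^2$ of the same norm. The
entries of $F_0^2-F_0$ are in $\cI$. Take $d:=n+1$ and define
$$
F(x,s):=F_0\big(2x/(s+1)\big),\qquad(x,s)\in\cU .
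$$
In the coordinates of the ball, this is $F_0(\xi')$, so $F$ is a multiplier
of $H$ of the same norm. Below, a prime on a matrix function stands for
$\partial$.

{\it Step 1: a bounded transport.} Put $f:=F^2-F$ and $S:=6F^2-4F^3-I$.
Then
\begin{equation}\label{S}
S=2F-I+2f(I-2F),\qquad\eta:=S^2-I=4f^2(4f-3I).
\end{equation}
Define $W:=I+S^*S$ and $\Psi:=-W^{-1}S^*S'$. Along the ray $u\mapsto z+u$
we have $dW/du=-W\Psi-\Psi^*W$.

For $\alpha\in L^1([\varepsilon,L];M_N(\CC))$, let
$\cT(\alpha):=Y(\varepsilon)$, where $dY/du=\alpha Y$ and $Y(L)=I$. By the
Picard series, $\cT$ and its pointwise inverse are entire functions of
$\alpha$. If $dy/du=\alpha y$, then
$$
\Big|\frac d{du}\langle W(z+u)y,y\rangle\Big|\lesssim
\|\alpha(u)-\Psi(z+u)\|\,\langle W(z+u)y,y\rangle .
$$
Since $I\leq W\lesssim I$, Gronwall's inequality gives, for all $z\in\cU$,
\begin{equation}\label{gronwall}
\|\cT(\alpha)^{\pm1}\|\leq C\exp\big(C\|\alpha-\Psi(z+\cdot)\|_1\big).
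\end{equation}

{\it Step 2: a holomorphic generator.} For a matrix $X$, let
$R(X):=\frac12(X+SXS+S'S)$. Since $\eta'=S'S+SS'$, we have
$SS'S+S'=\eta'S-S'\eta$. It follows that
\begin{equation}\label{RS}
R(X)S-SR(X)\equiv S'
\end{equation}
modulo terms containing a factor $\eta$ or $\eta'$. By \eqref{S}, such
terms are sums of products containing a factor $f$.

Using $WS-S^*W=S^*\eta-\eta^*S$ and $W\Psi=-S^*S'$, we also find
$$
2W\big(R(\Psi)-\Psi\big)=(S^*\eta-\eta^*S)\Psi S-\eta^*S'S+S^*(\eta'S-S'\eta).
$$
Hence each entry of $\Psi-R(\Psi)$ is a sum of products of three factors: a
smooth function of $F$, an entry of $F'$, and either an entry $f_{ij}$ of
$f$ or a product $\bar f_{i_1j_1}\bar f_{i_2j_2}$. In the last case, write
$$
\bar f_{i_1j_1}\bar f_{i_2j_2}=\sum_{i,j}f_{ij}\,
\frac{\bar f_{ij}\bar f_{i_1j_1}\bar f_{i_2j_2}}{\operatorname{trace}(f^*f)} .
$$
Each fraction, taken to be $0$ at $f=0$, is a Lipschitz function of $f$,
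since it is positively homogeneous of degree one and smooth away from $0$.
Consequently,
$$
\Psi=R(\Psi)+\sum_{i,j}f_{ij}\Psi_{ij},
$$
where each entry of the matrices $\Psi$ and $\Psi_{ij}$ has the form
$\Phi\,\partial F$, with $\Phi$ satisfying \eqref{Phi}.

Apply Theorem \ref{approx} to all these entries. We obtain matrix functions
$b$ and $b_{ij}$ which approximate $\Psi$ and $\Psi_{ij}$. Define
$$
A(z,u):=R\big(b(z,u)\big)+\sum_{i,j}f_{ij}\,b_{ij}(z,u),
$$
where $S$, $S'$, and $f_{ij}$ are evaluated at $z+u$. The map
$z\mapsto A(z,\cdot)\in L^1$ is holomorphic, and
$\|A(z,\cdot)-\Psi(z+\cdot)\|_1\lesssim1$. By \eqref{gronwall}, the
holomorphic function
$$
G_{\varepsilon,L}(z):=\cT\big(A(z,\cdot)\big)
$$
and its inverse are bounded independently of $\varepsilon$ and $L$.

{\it Step 3: the multiplier estimate.} Let $\mathbf b$ be the tuple of all
entries of $b$ and $b_{ij}$. Let $a_1$ be a fixed positive multiple of
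$(\rho^m\|\partial^mF\|+\rho^m\|\partial^m\mathbf b\|_1)^\wedge$, so small
that $a_1\leq1$. This is a regular Carleson function of norm $\lesssim1$.
Put
$$
K:=2Mm,\qquad\omega_j:=a_1^{\min(1,j/K)}\quad(j\geq1).
$$
Then $\omega_{j+1}\leq\omega_j$ and $\omega_i\omega_j\leq\omega_{i+j}$. We
claim that
\begin{equation}\label{tame}
\rho^j\|\partial^jF\|+\rho^j\|\partial^j\mathbf b\|_1\lesssim\omega_j,\qquad j\geq1 .
\end{equation}
For $j\geq m$, this follows from \eqref{cauchy}. For $j<m$, Taylor's formula
at infinity applies, by Theorem \ref{approx}(iii). It bounds the left-hand
side by a multiple of
$$
\int_0^\infty e^{-t}a_1\circ\sigma_t\,dt\leq
\int_0^\infty e^{-t}(e^{Mt}a_1)^{1/(2M)}dt=2a_1^{1/(2M)}\leq2\omega_j .
$$

Write $\theta:=\rho/(\rho+u)$, where $\rho=\rho(z)$. By regularity,
$\omega_j(z+u)\leq\theta^{-j/2}\omega_j(z)$. Hence, for a fixed polynomial
$P$ in the entries of $F$ and for $j\geq1$, relation \eqref{tame} implies
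$$
\rho^j|\partial^jP(z+u)|\lesssim\theta^{j/2}\omega_j(z),\qquad
\rho^j\|\partial^{j+1}F(z+u)\|\lesssim\frac{\theta^{j/2}}{\rho+u}\,\omega_j(z).
$$
Each entry of $A(z,u)$ is a sum of terms $P(z+u)\gamma(z,u)$, where $\gamma$
is an entry of $F'(z+u)$ or of $\mathbf b(z,u)$. In both cases
$\rho^j\|\partial^j\gamma\|_1\lesssim\omega_j$ for $j\geq1$. Moreover,
$\|\theta^{1/2}\gamma\|_1\lesssim1$, by Theorem \ref{approx}(i) and
\eqref{psi}. The Leibniz rule now gives
$$
\rho^j\|\partial^jA\|_1\lesssim\omega_j,\qquad j\geq1 .
$$

By \eqref{gronwall}, the functions $\cT^{\pm1}$ are uniformly bounded on
the unit balls of $L^1$ centered at the points $A(z,\cdot)$. So their
Fr\'echet derivatives of order at most $K$ are uniformly bounded at these
points. The chain rule yields
$\rho^K\|\partial^K(G_{\varepsilon,L}^{\pm1})\|\lesssim\omega_K=a_1$. By
Proposition \ref{carleson}(iii), the functions $G_{\varepsilon,L}^{\pm1}$
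are multipliers of $H$ of norm $\lesssim1$.

{\it Step 4: restriction to the ball.} On the slice $s=1$, which is
$\BB_n$, we have $q=2(1-\langle x,x'\rangle)$. Hence multipliers of $H$
restrict to multipliers of $H^2_n$, with no increase of norm. For
$z=(x,1)$, we have $F(z+u)=F_0(2x/(2+u))$, so the functions
$x\mapsto f_{ij}(z+u)$ belong to $\cI$.

Let $Y(z,u)$ solve $dY/du=AY$, $Y(z,L)=I$. By \eqref{RS}, the entries of
$$
\frac d{du}\big(Y^{-1}S(z+u)Y\big)=Y^{-1}(S'+SA-AS)Y,
$$
as functions of $x$, belong to $\cI$. Put $S_0:=6F_0^2-4F_0^3-I$.
Integrating in $u$, we get
$$
G_{\varepsilon,L}(x,1)^{-1}\,S_0\Big(\frac{2x}{2+\varepsilon}\Big)\,
G_{\varepsilon,L}(x,1)\equiv S_0\Big(\frac{2x}{2+L}\Big)\pmod{\cI}.
$$
Let $\varepsilon\to0$ and $L\to\infty$. Along a subsequence, the functions
$G_{\varepsilon,L}(\cdot,1)^{\pm1}$ converge locally uniformly to mutually
inverse multipliers $G_0^{\pm1}$ of norm $\lesssim1$, and
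$G_0^{-1}S_0G_0\equiv S_0(0)$ modulo $\cI$. By \eqref{S}, this means that
$G_0^{-1}F_0G_0\equiv F_0(0)$. The compression $G$ of $G_0$ has the required
properties.
\end{proof}

The last two parts of the next result extend Tolokonnikov's lemma for
$H^\infty$ of the disc (see \cite{Ni}).

\begin{corollary}\label{free}
Let $J$ be a commutative homogeneous ideal of $F_n^\infty$.
\begin{enumerate}
\item[(i)] Every finitely generated projective module over
$\cW(B_1,\ldots,B_n)$ is free. Every complemented submodule of
$\cN_J\otimes\CC^N$ is isomorphic to $\cN_J\otimes\CC^r$ for some $r\leq N$.
\item[(ii)] Every left invertible $N\times r$ matrix over
$\cW(B_1,\ldots,B_n)$ can be completed to an invertible $N\times N$ matrix.
\item[(iii)] An $N\times r$ matrix multiplier $F$ of $H_n^2$ can be
completed to an invertible matrix multiplier if and only if
$F(x)^*F(x)\geq\delta I$ on $\BB_n$ for some $\delta>0$.
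\end{enumerate}
\end{corollary}
\begin{proof}
The modules in (i) are ranges of idempotent matrices, so Theorem
\ref{main} applies.

If $\Gamma F=I_r$, then $F\Gamma=G(I_r\oplus0)G^{-1}$ for some invertible
$G$. Let $G_2$ consist of the last $N-r$ columns of $G$, and $\Gamma_2$ of
the last $N-r$ rows of $G^{-1}$. Then $F\Gamma+G_2\Gamma_2=I$. The square
matrix $[F,G_2]$ is right invertible over a commutative ring, hence
invertible. This proves (ii).

The condition in (iii) is clearly necessary. If it holds, then the sum of
the squared moduli of the $r\times r$ minors of $F$ is bounded below. By the
corona theorem \cite{CSW}, these minors generate the unit ideal of the
multiplier algebra. Cramer's rule gives a left inverse of $F$, and (ii)
applies.
\end{proof}

Homogeneity cannot be omitted. For the ideal of two points of $\BB_n$, the
algebra is $\CC\oplus\CC$, which has nontrivial idempotents.

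\bigskip

\section{Constrained characteristic functions and similarity}

Here Theorem \ref{main} is applied to the model theory of \cite{Po-I} and
\cite{Po-II}. Let $J$ be a commutative homogeneous ideal, and let
$T:=[T_1,\ldots,T_n]$, $T_i\in B(\cH)$, be a $J$-constrained row
contraction, that is, a commuting row contraction annihilated by $\cI_0$.
Set
$$
\Delta_T:=\Big(I-\sum_iT_iT_i^*\Big)^{1/2},\qquad\cD_T:=\overline{\Delta_T\cH},
\qquad Q_T:=\text{\rm SOT-}\lim_{l\to\infty}\sum_{|\alpha|=l}T_\alpha T_\alpha^*,
$$
where $\alpha$ runs over the words in $n$ letters. The row contraction is
{\it pure} if $Q_T=0$. The constrained characteristic function
$\Theta:=\Theta_{J,T}:\cN_J\otimes\cD_{T^*}\to\cN_J\otimes\cD_T$ is the
compression of the multiplier
$$
-T+\Delta_T\Big(I-\sum_ix_iT_i^*\Big)^{-1}[x_1I,\ldots,x_nI]\,\Delta_{T^*},
$$
where $\Delta_{T^*}:=(I-T^*T)^{1/2}$ and $\cD_{T^*}$ is the closure of its
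range. According to \cite{Po-I} (see also \cite{Po-II}), the constrained
Poisson kernel $K:=K_{J,T}:\cH\to\cN_J\otimes\cD_T$ satisfies
\begin{equation}\label{poisson}
KT_i^*=(B_i^*\otimes I)K,\qquad K^*K=I-Q_T,\qquad KK^*=I-\Theta\Theta^* .
\end{equation}

We also need a consequence of commutant lifting. If $\Gamma_1,\Gamma_2$ are
multi-analytic operators and $\ran\Gamma_1$ is closed, then
\begin{equation}\label{leech}
\ran\Gamma_2\subseteq\ran\Gamma_1\quad\Longrightarrow\quad
\Gamma_2=\Gamma_1X\ \text{ for some multi-analytic }X .
\end{equation}
Indeed, one lifts the induced module map into the quotient of the domain of
$\Gamma_1$ by $\ker\Gamma_1$.

Assume that $\rank\Delta_T<\infty$. In orthonormal bases, $\Theta$ is a
matrix $[\theta_{ij}]$ with finitely many rows over the commutative algebra
$\cW(B_1,\ldots,B_n)$. Let $\Theta^{(p)}$ be the row of all its $p\times p$
minors, with $\Theta^{(0)}:=I$ and $\Theta^{(p)}:=0$ for $p>\rank\Delta_T$.
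It is a bounded operator: up to a constant factor, the minors on $p$ given
rows form the restriction to antisymmetric tensors of the product of those
rows.

\begin{theorem}\label{similar}
Let $J$ be a commutative homogeneous ideal of $F_n^\infty$, and let $T$ be
a $J$-constrained row contraction with $\rank\Delta_T<\infty$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is jointly similar to
$[(B_1\otimes I_{\CC^r})\oplus Z_1,\ldots,(B_n\otimes I_{\CC^r})\oplus Z_n]$,
where $\sum_iZ_iZ_i^*=I$ and either summand may be absent;
\item[(ii)] $\Theta_{J,T}X\Theta_{J,T}=\Theta_{J,T}$ for some multi-analytic
operator $X$;
\item[(iii)] there are $p\geq0$ and $\delta>0$ such that $\Theta^{(p+1)}=0$
and $\Theta^{(p)}\Theta^{(p)*}\geq\delta I$.
\end{enumerate}
If $T$ is pure, these conditions hold if and only if $T$ is similar to a
constrained shift $[B_1\otimes I_{\CC^r},\ldots,B_n\otimes I_{\CC^r}]$.
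\end{theorem}
\begin{proof}
By \eqref{poisson}, $Q_T$ has closed range if and only if $\Theta$ does.
Suppose that this is the case. The subspace $\cH_1:=\ran Q_T$ is invariant,
since $Q_T=\sum T_iQ_TT_i^*$. The operator $K^*$ maps $\ker\Theta^*$
unitarily onto $\ker Q_T$, and it maps $\ran\Theta$ into $\cH_1$, because
$K^*\Theta\Theta^*=Q_TK^*$. Therefore $K^*$ induces an isomorphism of
modules
\begin{equation}\label{quot}
(\cN_J\otimes\cD_T)/\ran\Theta\ \simeq\ \cH/\cH_1 .
\end{equation}

Assume (ii). Then $E:=I-\Theta X$ is an idempotent with kernel
$\ran\Theta$, which is therefore closed. By \eqref{quot}, $K^*$ maps
$\ran E$ isomorphically onto a closed invariant complement of $\cH_1$. By
Corollary \ref{free}, the restriction of $T$ to this complement is similar
to a constrained shift of finite multiplicity. On $\cH_1$, the operator
$Q_1:=Q_T|\cH_1$ is invertible, and the operators
$Z_i:=Q_1^{-1/2}T_iQ_1^{1/2}$ satisfy $\sum Z_iZ_i^*=I$. This proves (i).
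If $T$ is pure, then $\cH_1=\{0\}$.

Assume (i), and let $U$ implement the similarity. Then $Q_T$ lies between
two positive multiples of $U(0\oplus I)U^*$. So $Q_T$ has closed range, and
$\cH/\cH_1\simeq\cN_J\otimes\CC^r$. We now argue as in \cite{DFS}. By
\eqref{quot}, there is a multi-analytic surjection
$\Gamma:\cN_J\otimes\cD_T\to\cN_J\otimes\CC^r$ with kernel $\ran\Theta$. Two
applications of \eqref{leech} give $\Gamma\Sigma=I$ and
$I-\Sigma\Gamma=\Theta X$, whence $\Theta X\Theta=\Theta$.

The equivalence of (ii) and (iii) adapts a known argument for finite
matrices over commutative rings (see \cite{BR}). If (ii) holds, then
$\Theta X$ is similar to $I_p\oplus0$ for some $p$, by Theorem \ref{main}.
Hence $\Theta$ factors through $\cN_J\otimes\CC^p$, and $\Theta^{(p+1)}=0$.
The sum of the principal $p\times p$ minors of $\Theta X$ equals $I$. By the
Cauchy--Binet formula, the bounded column of $p\times p$ minors of $X$ is a
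right inverse of $\Theta^{(p)}$.

Conversely, assume (iii). If $p=0$, then $\Theta=0$. Otherwise, let
$(m_\mu)$ be the $p\times p$ minors. By \eqref{leech}, there is a
multi-analytic column $(c_\mu)$ with $\sum m_\mu c_\mu=I$. Let $X_\mu$ be
the adjugate of the $\mu$-th submatrix, placed in the transposed position
and padded with zeros. The entries of $m_\mu\Theta-\Theta X_\mu\Theta$ are
bordered determinants of order $p+1$, so they vanish. Each of the finitely
many columns of $X:=\sum c_\mu X_\mu$ is obtained by applying
$\Theta^{(p-1)}\otimes I$ to a column whose nonzero entries are the
$\pm c_\mu$, each occurring at most $p$ times. Hence the series converges
strongly to a multi-analytic operator, and $\Theta X\Theta=\Theta$.
\end{proof}

\bigskip

\section{Infinite multiplicity}

In this last section $J=J_c$. We show that, in contrast with the case
$n=1$, Corollary \ref{free} and Theorem \ref{similar} fail for infinite
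dimensional coefficient spaces. The example is first built on a weighted
Dirichlet space in one variable. The fact that this space sits inside
$H_2^2$ is familiar (see \cite{Ha}).

\begin{theorem}\label{example}
For every $n\geq2$ there is an idempotent multiplier of
$H_n^2\otimes\ell^2$, of rank one at each point of $\BB_n$, whose range is
not isomorphic to $H_n^2\otimes\cK$ for any Hilbert space $\cK$.
\end{theorem}
\begin{proof}
Let $\Pi$ be the right half-plane. Let $\cC$ be the set of all sums
$i\sum_{j\in\mathbb Z}\epsilon_j4^j$, where $\epsilon_j\in\{0,1\}$ and
$\epsilon_j=0$ for large $j$. For $w,\zeta\in\Pi$, put
$$
\delta(w):=\operatorname{dist}(w,\cC),\qquad
D(w,\zeta):=\delta(w)+\delta(\zeta)+|w-\zeta|,\qquad d\omega:=\delta^{-2}dA .
$$
Counting the intervals in the construction of $\cC$, we see that, for
$c\in\cC$ and $0<t\leq R$,
$$
\omega\{\zeta\in\Pi:\ t\leq\delta(\zeta)\leq2t,\ |\zeta-c|\leq3R\}\asymp(R/t)^{1/2}.
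$$
Summation over dyadic scales gives, for $1/2<p<p'$,
\begin{equation}\label{cantor}
\int_{D(w,\cdot)\leq R}\delta^p\,d\omega\lesssim R^p,\qquad
\int\frac{\delta^p\,d\omega}{D(w,\cdot)^{p'}}\asymp\delta(w)^{p-p'},\qquad
\int_{|\zeta|\leq1}\delta^{1/2}d\omega=\infty .
\end{equation}

{\it Step 1: the idempotent.} Define a holomorphic function
$y:\Pi\to L^2(\omega)\simeq\ell^2$ by
$$
y_\zeta(w):=\delta(\zeta)^{3/8}\big(w+\bar\zeta+\delta(\zeta)\big)^{-7/16},
$$
and let $\varphi:=\int y_\zeta^2\,d\omega(\zeta)$. We have
$|w+\bar\zeta+\delta(\zeta)|\asymp D(w,\zeta)$ and
$|\arg y_\zeta^2|\leq7\pi/16$. Therefore
$|\varphi|\asymp\|y\|^2\asymp\delta^{-1/8}$, and
$$
E(w)\xi:=\frac{y(w)}{\varphi(w)}\int y_\zeta(w)\,\xi_\zeta\,d\omega(\zeta)
$$
defines a bounded holomorphic family of rank one idempotents. Set
$$
v_\zeta(w):=|y_\zeta(w)|^2/\|y(w)\|^2\asymp
\delta(w)^{1/8}\delta(\zeta)^{3/4}D(w,\zeta)^{-7/8}.
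$$
By \eqref{cantor}, $\int v_\zeta^{3/4}d\omega(\zeta)\lesssim1$. Since
$|y_\zeta'|\lesssim|y_\zeta|/\delta$ and $|\varphi'|\lesssim|\varphi|/\delta$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eprime}
\|E'(w)\xi\|^2\lesssim\delta(w)^{-2}\int v_\zeta(w)^{1/4}|\xi_\zeta|^2d\omega(\zeta).
\end{equation}

Let $\mathfrak D$ be the space on $\Pi$ with kernel
$(w+\overline{w'})^{-1/2}$. As in \eqref{norm}, its squared norm is a
multiple of $\int|h'|^2(\re w)^{1/2}dA$. We claim that the measures
$d\mu_\zeta:=v_\zeta^{1/4}(\re w)^{1/2}d\omega$ are Carleson measures for
$\mathfrak D$, uniformly in $\zeta$. By Schur's test, it suffices to bound
$\int|u+\bar w|^{-1/2}d\mu_\zeta(w)$ for $u\in\Pi$. Since
$\re w/|u+\bar w|\lesssim\delta(w)/D(u,w)$, this potential is at most a
multiple of
$$
\delta(\zeta)^{6/32}\int\delta(w)^{17/32}D(u,w)^{-16/32}D(\zeta,w)^{-7/32}\,d\omega(w).
$$
The part where $D(u,w)\geq D(\zeta,w)$ is bounded, by \eqref{cantor}. On
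the remaining part, $R:=D(u,\zeta)$ satisfies
$\delta(\zeta)\leq R\leq2D(\zeta,w)$. So this part is at most a multiple of
$$
R^{-1/32}\int_{D(u,\cdot)\leq R}\frac{\delta^{17/32}\,d\omega}{D(u,\cdot)^{16/32}}
+R^{6/32}\int_{D(u,\cdot)>R}\frac{\delta^{17/32}\,d\omega}{D(u,\cdot)^{23/32}} .
$$
Both terms are bounded, by the first estimate in \eqref{cantor} and dyadic
summation. This proves the claim. Together with \eqref{Eprime} and
$(Eh)'=E'h+Eh'$, it shows that $E$ is a multiplier of
$\mathfrak D\otimes L^2(\omega)$.

{\it Step 2: transfer to two variables.} Take $d=2$ in Section 1, and put
$w(x,s):=s-x^2$. Then $\re w=\rho+2(\im x)^2$, so $w$ maps $\cU$ into
$\Pi$. For two points of $\cU$, we have $q=P+(x-\overline{x'})^2$, where
$P:=w+\overline{w'}$. Since
$\re\sqrt P\geq\sqrt{\re P}>|\im(x-\overline{x'})|$,
$$
\frac{\sqrt P}q=\frac12\int_\RR e^{-|t|\sqrt P}\,e^{itx}\,\overline{e^{itx'}}\,dt .
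$$
This kernel is positive semidefinite, because $P\mapsto e^{-|t|\sqrt P}$ is
the Laplace transform of a positive measure. Multiplying it by the positive
kernel $(C^2I-E(w)E(w')^*)/\sqrt P$, where $C$ is the multiplier norm of
$E$, we see that $\widetilde E:=E\circ w$ is a multiplier of
$H\otimes L^2(\omega)$. Through the Cayley transform, we regard it as a
multiplier of $H_n^2\otimes L^2(\omega)$ depending on the first two
variables.

{\it Step 3: the range is not free.} Suppose that the range is isomorphic
to $H_n^2\otimes\cK$. Then there are multipliers $X$ and $Y$ with $XY=I_\cK$
and $YX=\widetilde E$. Restrict them to $\BB_2$ and return to $\cU$. It
follows that $\dim\cK=1$, that $\|Y(z)\|\gtrsim1$, and that $Y(z)$ is a
holomorphic scalar multiple of $y(w(z))$. The function $g:=Y/(s+1)$ belongs
to $H\otimes L^2(\omega)$, since $1/(s+1)$ is a kernel function.

For $w_0\in\Pi$, consider the curve $x\mapsto(x,w_0+x^2)$, $x\in\RR$. On
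it, $q=2\re w_0+(x-x')^2$. Schur's test gives
$$
(2\re w_0)^{1/2}\int_\RR|h(x,w_0+x^2)|^2dx\leq\pi\|h\|^2,\qquad h\in H .
$$
Let $|\zeta|\leq1$ and $w_0:=\zeta+\delta(\zeta)$. Then
$\re w_0\asymp\delta(\zeta)$ and $v_\zeta(w_0)\asymp1$. Hence
$|g_\zeta(x,w_0+x^2)|\gtrsim1$ for $-1\leq x\leq1$, and so
$\|g_\zeta\|_H^2\gtrsim\delta(\zeta)^{1/2}$ for almost every such $\zeta$.
By \eqref{cantor}, $\|g\|^2=\int\|g_\zeta\|_H^2\,d\omega(\zeta)=\infty$,
which is a contradiction.
\end{proof}

\begin{corollary}
For every $n\geq2$ there is a pure commuting row contraction $T$ such that
$\Theta_{J_c,T}$ has a multi-analytic generalized inverse, but $T$ is not
similar to $[B_1\otimes I_\cK,\ldots,B_n\otimes I_\cK]$ for any Hilbert
space $\cK$.
\end{corollary}
\begin{proof}
Let $T$ be the restriction of the shift to $\ran\widetilde E$. It is a pure
row contraction and, by Theorem \ref{example}, it is not similar to a
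shift. Regard the adjoint $K^*$ of its Poisson kernel as a multi-analytic
operator into $H_n^2\otimes\ell^2$. By \eqref{poisson}, it has range
$\ran\widetilde E$ and kernel $\ran\Theta$. By \eqref{leech},
$\widetilde E=K^*\Sigma$ for some multi-analytic $\Sigma$. Then
$K^*(I-\Sigma K^*)=0$, so \eqref{leech} gives $I-\Sigma K^*=\Theta X$.
Therefore $\Theta X\Theta=\Theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} N.~Arcozzi, R.~Rochberg, and E.~Sawyer, Carleson measures for
the Drury--Arveson Hardy space and other Besov--Sobolev spaces on complex
balls, {\it Adv. Math.} {\bf 218} (2008), 1107--1180.

\bibitem{Arv} W.~Arveson, Subalgebras of $C^*$-algebras III: Multivariable
operator theory, {\it Acta Math.} {\bf 181} (1998), 159--228.

\bibitem{BTV} J.A.~Ball, T.T.~Trent, and V.~Vinnikov, Interpolation and
commutant lifting for multipliers on reproducing kernel Hilbert spaces,
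{\it Oper. Theory Adv. Appl.} {\bf 122} (2001), 89--138.

\bibitem{BR} K.P.S.~Bhaskara Rao, {\it The theory of generalized inverses
over commutative rings}, Taylor \& Francis, London, 2002.

\bibitem{BS} A.~Brudnyi and A.~Sasane, Projective freeness and Hermiteness
of complex function algebras, arXiv:2208.04901.

\bibitem{CSW} \c S.~Costea, E.T.~Sawyer, and B.D.~Wick, The corona theorem
for the Drury--Arveson Hardy space and other holomorphic Besov--Sobolev
spaces on the unit ball in $\CC^n$, {\it Anal. PDE} {\bf 4} (2011), 499--550.

\bibitem{Do} R.G.~Douglas, Variations on a theme of Beurling,
arXiv:1009.4427.

\bibitem{DFS} R.G.~Douglas, C.~Foia\c s, and J.~Sarkar, Resolutions of
Hilbert modules and similarity, {\it J. Geom. Anal.} {\bf 22} (2012),
471--490.

\bibitem{Ha} M.~Hartz, Henkin measures for the Drury--Arveson space,
{\it Indiana Univ. Math. J.} {\bf 67} (2018).

\bibitem{Jo} P.W.~Jones, $L^\infty$ estimates for the $\bar\partial$ problem
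in a half-plane, {\it Acta Math.} {\bf 150} (1983), 137--152.

\bibitem{JM} M.T.~Jury and R.T.W.~Martin, Factorization in weak products of
complete Pick spaces, {\it Bull. Lond. Math. Soc.} {\bf 51} (2019), 223--229.

\bibitem{Ka} T.~Kato, {\it Perturbation theory for linear operators},
Springer, Berlin, 1966.

\bibitem{Ni} N.K.~Nikol'skii, {\it Treatise on the shift operator},
Springer, Berlin, 1986.

\bibitem{OF} J.M.~Ortega and J.~F\`abrega, Pointwise multipliers and
decomposition theorems in analytic Besov spaces, {\it Math. Z.} {\bf 235}
(2000), 53--81.

\bibitem{Po-charact} G.~Popescu, Characteristic functions for infinite
sequences of noncommuting operators, {\it J. Operator Theory} {\bf 22}
(1989), 51--71.

\bibitem{Po-I} G.~Popescu, Operator theory on noncommutative varieties,
{\it Indiana Univ. Math. J.} {\bf 55} (2006), 389--442.

\bibitem{Po-II} G.~Popescu, Operator theory on noncommutative varieties II,
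{\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 2151--2164.

\bibitem{SzF} B.~Sz.-Nagy and C.~Foia\c s, On the structure of intertwining
operators, {\it Acta Sci. Math. (Szeged)} {\bf 35} (1973), 225--254.

\end{thebibliography}

\end{document}
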